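\documentclass[oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\AVL}{A_{\cV,\cL}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[A short proof for non-proper dissipative extensions]{A Short Proof of the Criterion for Non-Proper Dissipative Extensions of a Dual Pair}
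\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Fischbacher's criterion for an extension of $A=S+iV$, with $S$ and $V\geq 0$ symmetric, to be dissipative. We prove it in full generality by completing a square and comparing the Kre\u{\i}n--von Neumann extension of $V$ with a rank-one perturbation of its form. The theorem of Ando and Nishio, on which the original proof rests, is not needed. We also give an example of a dissipative extension that satisfies neither of the two assumptions of the criterion.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with dissipative operators $A=S+iV$, where $S$ and $V\geq 0$ are symmetric on a common dense domain. Its purpose is to give a simpler proof of the main theorem of \cite{F18}, which decides when an extension of $A$ with domain in $\cD((S-iV)^*)$ is dissipative. No assumption is added to that theorem. In particular, $V$ may be unbounded, need not be strictly positive and may have any defect index.

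\subsection{Dissipative operators and their extensions}
Throughout, $\cH$ is a complex Hilbert space whose inner product is linear in the second argument. A densely defined operator $A$ is \emph{dissipative} if $\Imag\langle f,Af\rangle\geq 0$ for all $f\in\cD(A)$.

Phillips \cite{Phillips} reduced the search for dissipative extensions to the extension of contractions, and Crandall \cite{Crandall} described all contractive extensions. Criteria stated directly in terms of $A$ were obtained by Crandall and Phillips \cite{CP} for selfadjoint $V$. For symmetric $V$, Fischbacher, Naboko and Wood \cite{FNW} treated the \emph{proper} extensions, that is, the restrictions of $(S-iV)^*$. The non-proper case is \cite[Thm.\ 4.4]{F18}.\footnote{Numbered statements from \cite{F18} refer to its arXiv version.} Its formulation involves the Friedrichs extension $V_F$ and the Kre\u{\i}n--von Neumann extension $V_K$ of $V$.

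\subsection{The earlier proofs}
The proof in \cite{F18} starts from the theorem of Ando and Nishio \cite{AN}, which describes $\cD(V_K^{1/2})$ and $\|V_K^{1/2}h\|$ by a supremum over $\cD(V)$. This formula is first rewritten in terms of square roots \cite[Cor.\ 2.4]{F18}. It is then used, together with two density statements, to construct a partial isometry and to find a minimizing sequence \cite[Lemmas 4.1 and 4.2]{F18}. Finally, sufficiency and necessity are proved separately.

The later criterion \cite[Thm.\ 3.1]{F21} allows closable imaginary parts, but it requires strict positivity and so does not contain the theorem considered here. When it is expressed through a Kre\u{\i}n--von Neumann extension in \cite[Sec.\ 4]{F21}, the result of Ando and Nishio is invoked again.

\subsection{Our approach}
After the square has been completed, both implications follow at once from a single fact: $V_K^{1/2}\cD(V)$ is dense in $\ran(V_K^{1/2})$. We read this off from the definition of $V_K$ as the \emph{smallest} non-negative selfadjoint extension. If a unit vector $e$ is orthogonal to $V_K^{1/2}\cD(V)$, then the form
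\[
h\mapsto\|V_K^{1/2}h\|^2-\tfrac12|\langle e,V_K^{1/2}h\rangle|^2
\]
still belongs to a non-negative selfadjoint extension of $V$. It cannot be smaller than the form of $V_K$, so the subtracted term vanishes. No formula or construction for $V_K$ is required.

Several ingredients are due to others. The expansion in Lemma \ref{lem:expand} and the idea of minimizing it over $\cD(V)$ come from \cite{FNW,F18}. The density statement is also known. It says that $V_K$ is an extremal extension in the sense of Arlinski\u{\i} and Tsekanovski\u{\i}, see \cite{AHSS}. It can be derived from \cite{AN}, or from the factorization of $V_K$ through an auxiliary Hilbert space due to Sebesty\'en and Stochel \cite{SS}, see also \cite{ST}. Testing a minimal element against a small perturbation is, of course, a standard device. Our contribution is to use it here in place of those results.

The proof of the main theorem is complete at the end of Section \ref{sec:main}. Section \ref{sec:assumptions}, which is not needed for it, discusses the assumptions of the theorem and answers a question from \cite[Remark 4.7]{F18}.

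\section{Definitions and standard facts}\label{sec:prelim}

Let $V\geq 0$ be symmetric with dense domain $\cD$. We recall the definitions of its two distinguished extensions, see \cite{Krein,AS} and \cite[Ch.\ VI]{Kato}.

\begin{definition}\label{def:FK}
The \textbf{Friedrichs extension} $V_F$ is the non-negative selfadjoint extension of $V$ associated with the closure of the form $f\mapsto\langle f,Vf\rangle$. Thus $\cD$ is a core for $V_F^{1/2}$.

The \textbf{Kre\u{\i}n--von Neumann extension} $V_K$ is the smallest non-negative selfadjoint extension of $V$. That is, every non-negative selfadjoint extension $W$ of $V$ satisfies $\cD(W^{1/2})\subset\cD(V_K^{1/2})$ and $\|V_K^{1/2}h\|\leq\|W^{1/2}h\|$ for $h\in\cD(W^{1/2})$.
\end{definition}

We abbreviate $F:=V_F^{1/2}$ and $K:=V_K^{1/2}$. Since $F^2$ and $K^2$ extend $V$, we have
\begin{equation}\label{eq:roots}
\|Ff\|^2=\langle f,Vf\rangle=\|Kf\|^2\quad\text{and}\quad\langle Kh,Kf\rangle=\langle h,Vf\rangle\qquad(f\in\cD,\ h\in\cD(K)).
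\end{equation}
For $\ell\in\ran F$, we write $F^{-1}\ell=V_F^{-1/2}\ell$ for the unique $y\in\cD(F)\cap\overline{\ran F}$ with $Fy=\ell$.

The only further result we use is the representation theorem for forms \cite[Thms.\ VI.2.1 and VI.2.23]{Kato}: for every densely defined, closed, non-negative form $q$ there is a selfadjoint $W\geq 0$ with $\cD(q)=\cD(W^{1/2})$ and $q(g,h)=\langle W^{1/2}g,W^{1/2}h\rangle$. It lets us restate the definition of $V_K$ as follows.

\begin{proposition}\label{prop:min}
Let $q$ be a closed non-negative form with $\cD\subset\cD(q)$ and $q(h,f)=\langle h,Vf\rangle$ for all $h\in\cD(q)$ and $f\in\cD$. Then $\cD(q)\subset\cD(K)$, and $\|Kh\|^2\leq q(h,h)$ for all $h\in\cD(q)$.
\end{proposition}

\begin{proof}
Let $W$ represent $q$ and let $f\in\cD$. The assumption says that $(W^{1/2})^*W^{1/2}f=Vf$. Hence $W$ extends $V$, and Definition \ref{def:FK} applies.
\end{proof}

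\section{Dual pairs with a common core}

We next fix the setting of \cite{F18}.

\begin{definition}
Two closed, densely defined operators $A$ and $\At$ form a \textbf{dual pair} if $A\subset\At^*$. The pair has the \textbf{common core property} if some subspace $\cD\subset\cD(A)\cap\cD(\At)$ is a core for both operators.
\end{definition}

From now on, $(A,\At)$ is such a pair, $A$ is dissipative and $\cD$ is a fixed common core. The imaginary part is
\[
V:=\frac{A-\At}{2i}\upharpoonright_{\cD}.
\]
For $f\in\cD$ we have $\langle f,\At f\rangle=\langle Af,f\rangle$, and so $\langle f,Vf\rangle=\Imag\langle f,Af\rangle\geq 0$. Therefore $V$ is symmetric and non-negative, and Section \ref{sec:prelim} applies to it.

\begin{definition}
Let $\cV\subset\cD(\At^*)$ be a subspace with $\cV\cap\cD(A)=\{0\}$, and let $\cL:\cV\to\cH$ be linear. We define $\AVL$ on $\cD(A)\dotplus\cV$ by
\[
\AVL(f+v):=Af+(\At^*+\cL)v\qquad(f\in\cD(A),\ v\in\cV).
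\]
\end{definition}

\begin{lemma}\label{lem:expand}
For all $f\in\cD$ and $v\in\cV$,
\begin{equation}\label{eq:expand}
\Imag\langle f+v,\AVL(f+v)\rangle=\langle f,Vf\rangle+\Imag\big(\langle f,\cL v\rangle+2i\langle Vf,v\rangle\big)+\Imag\langle v,(\At^*+\cL)v\rangle.
\end{equation}
The operator $\AVL$ is dissipative if and only if this expression is always non-negative.
\end{lemma}

\begin{proof}
Expand the left-hand side, using $\Imag\langle f,Af\rangle=\langle f,Vf\rangle$ and
\[
\Imag\langle v,Af\rangle+\Imag\langle f,\At^*v\rangle=\Imag\langle(\At-A)f,v\rangle=\Imag\big(2i\langle Vf,v\rangle\big).
\]
For the second claim, note that the left-hand side of \eqref{eq:expand} is continuous in $f\in\cD(A)$ for the graph norm of $A$, and that $\cD$ is a core for $A$.
\end{proof}

\section{The main result}\label{sec:main}

Two lemmas precede the theorem. The first defines the partial isometry that occurs in its statement. The second is the rank-one argument.

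\begin{lemma}\label{lem:U}
We have $\cD(F)\subset\cD(K)$, and the rule $\cU Fh:=Kh$, for $h\in\cD(F)$, determines an isometry $\cU$ from $\overline{\ran F}$ into $\overline{\ran K}$.
\end{lemma}

\begin{proof}
Given $h\in\cD(F)$, choose $f_n\in\cD$ with $f_n\to h$ and $Ff_n\to Fh$. By \eqref{eq:roots}, the sequence $(Kf_n)$ is Cauchy. As $K$ is closed, $h\in\cD(K)$ and $\|Kh\|=\|Fh\|$. So $\cU$ is well defined and isometric on $\ran F$, and it extends by continuity.
\end{proof}

Setting $\cU=0$ on $\ker F$ gives the partial isometry of \cite{F18}.

\begin{lemma}\label{lem:dense}
The space $K\cD$ is dense in $\overline{\ran K}$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector orthogonal to $K\cD$. We must show that $e\perp\ran K$. On $\cD(K)$, consider the form
\[
q(g,h):=\langle Kg,Kh\rangle-\tfrac12\langle Kg,e\rangle\langle e,Kh\rangle.
\]
Since $\frac12\|Kh\|^2\leq q(h,h)\leq\|Kh\|^2$ and $K$ is closed, $q$ is non-negative and closed. For $f\in\cD$ we have $\langle e,Kf\rangle=0$, so $q(h,f)=\langle h,Vf\rangle$ by \eqref{eq:roots}. Proposition \ref{prop:min} now gives
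\[
\|Kh\|^2\leq q(h,h)=\|Kh\|^2-\tfrac12|\langle e,Kh\rangle|^2
\]
for every $h\in\cD(K)$. Hence $\langle e,Kh\rangle=0$.
\end{proof}

\begin{theorem}[{\cite[Thm.\ 4.4]{F18}}]\label{thm:main}
Let $(A,\At)$ be a dual pair with the common core property, and let $A$ be dissipative. Suppose that
\begin{equation}\label{eq:assume}
v\in\cD(V_K^{1/2})\qquad\text{and}\qquad\cL v\in\ran(V_F^{1/2})
\end{equation}
for every $v\in\cV$. Then $\AVL$ is dissipative if and only if
\begin{equation}\label{eq:criterion}
\Imag\langle v,(\At^*+\cL)v\rangle\geq\frac14\big\|\cU V_F^{-1/2}\cL v+2iV_K^{1/2}v\big\|^2\qquad\text{for all }v\in\cV.
\end{equation}
\end{theorem}

\begin{proof}
Fix $v\in\cV$ and put $w:=\cU F^{-1}\cL v+2iKv\in\overline{\ran K}$. For $f\in\cD$, Lemma \ref{lem:U} and \eqref{eq:roots} give
\[
\langle f,\cL v\rangle=\langle Ff,F^{-1}\cL v\rangle=\langle Kf,\cU F^{-1}\cL v\rangle\qquad\text{and}\qquad\langle Vf,v\rangle=\langle Kf,Kv\rangle.
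\]
The first two terms on the right of \eqref{eq:expand} therefore add up to $\|Kf\|^2+\Imag\langle Kf,w\rangle$. Completing the square, we obtain
\[
\Imag\langle f+v,\AVL(f+v)\rangle=\big\|Kf-\tfrac i2w\big\|^2+\Imag\langle v,(\At^*+\cL)v\rangle-\tfrac14\|w\|^2.
\]
By Lemma \ref{lem:dense}, the infimum of $\|Kf-\frac i2w\|$ over $f\in\cD$ is zero. Consequently,
\[
\inf_{f\in\cD}\Imag\langle f+v,\AVL(f+v)\rangle=\Imag\langle v,(\At^*+\cL)v\rangle-\tfrac14\|w\|^2.
\]
By Lemma \ref{lem:expand}, $\AVL$ is dissipative exactly when this number is non-negative for every $v\in\cV$, which is \eqref{eq:criterion}.
\end{proof}

\section{The assumptions of the main theorem}\label{sec:assumptions}

\subsection{Each assumption implies the other}
According to \cite[Thm.\ 4.5]{F18}, a dissipative $\AVL$ that satisfies one of the conditions in \eqref{eq:assume} also satisfies the other. This too follows from Proposition \ref{prop:min}. Instead of lowering the form of $V_K$ by a rank-one term, we now enlarge its domain by one dimension.

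\begin{theorem}\label{thm:either}
Let $\AVL$ be dissipative and let $v\in\cV$. Then $v\in\cD(V_K^{1/2})$ if and only if $\cL v\in\ran(V_F^{1/2})$.
\end{theorem}

\begin{proof}
Call an antilinear functional on $\cD$ \emph{form-bounded} if it is bounded for the seminorm $\|Ff\|=\|Kf\|$. By the Riesz theorem, such a functional can be written both as $\langle Ff,y\rangle$ and as $\langle Kf,z\rangle$, with $y,z\in\cH$.

Replace $f$ by $\lambda f$ in \eqref{eq:expand}. The result is non-negative for every $\lambda\in\C$, which forces
\[
\big|\langle f,\cL v\rangle+2i\langle Vf,v\rangle\big|^2\leq 4\,\langle f,Vf\rangle\,\Imag\langle v,(\At^*+\cL)v\rangle.
\]
So $f\mapsto\langle f,\cL v\rangle$ is form-bounded if and only if $f\mapsto\langle Vf,v\rangle$ is.

Suppose that $v\in\cD(K)$. Then $\langle Vf,v\rangle=\langle Kf,Kv\rangle$ is form-bounded, so there is a $y$ with $\langle f,\cL v\rangle=\langle Ff,y\rangle$ for all $f\in\cD$. Since $\cD$ is a core for the selfadjoint operator $F$, we get $y\in\cD(F)$ and $Fy=\cL v$.

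Conversely, suppose that $\cL v=Fy$. Then $\langle f,\cL v\rangle=\langle Ff,y\rangle$ is form-bounded, so there is a $z$ with $\langle Vf,v\rangle=\langle Kf,z\rangle$ for all $f\in\cD$. If $v\notin\cD(K)$, we may define
\[
T(h+\lambda v):=Kh+\lambda z\qquad(h\in\cD(K),\ \lambda\in\C).
\]
The graph of $T$ is the sum of a closed subspace and a line, so $T$ is closed. Moreover, $\langle Tg,Tf\rangle=\langle g,Vf\rangle$ for $g\in\cD(T)$ and $f\in\cD$. Proposition \ref{prop:min}, applied to $q(g,h)=\langle Tg,Th\rangle$, gives $v\in\cD(T)\subset\cD(K)$, a contradiction.
\end{proof}

\subsection{Both assumptions can fail}
In \cite[Remark 4.7]{F18}, it is left open whether $\AVL$ can be dissipative when both conditions in \eqref{eq:assume} fail. It can, and the example is the classical extension obtained by continuing the Cayley transform by zero (cf.\ \cite{Phillips}).

\begin{example}\label{ex:both}
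Let $V\geq 0$ be closed and symmetric but not selfadjoint, with $V_F=V_K$. One such operator is the closure of $-\frac{d^2}{dx^2}-\frac{1}{4x^2}$ on $C_c^\infty(0,\infty)$ in $L^2(0,\infty)$, see \cite{BDG} and \cite[Remark 5.8]{F18}. Put $A=iV$, $\At=-iV$ and $\cD=\cD(V)$, so that $\At^*=iV^*$.

As $V$ is not selfadjoint, there is a $v\neq 0$ with $V^*v=-v$. We claim that $v\notin\cD(F)=\cD(K)$. Otherwise,
\[
\langle v,f\rangle+\langle Fv,Ff\rangle=\langle v,f+Vf\rangle=0\qquad(f\in\cD),
\]
and letting $f\to v$ in the graph norm of $F$ would give $v=0$. In particular, $v\notin\cD(A)$.

Take $\cV=\spann\{v\}$ and $\cL v=2iv$. Then $\langle f,\cL v\rangle+2i\langle Vf,v\rangle=0$ and $(\At^*+\cL)v=iv$, so \eqref{eq:expand} becomes
\[
\Imag\langle f+\lambda v,\AVL(f+\lambda v)\rangle=\langle f,Vf\rangle+|\lambda|^2\|v\|^2\geq 0.
\]
Thus $\AVL$ is dissipative although $v\notin\cD(V_K^{1/2})$. By Theorem \ref{thm:either}, we also have $\cL v\notin\ran(V_F^{1/2})$.
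\end{example}

\begin{remark}
Lemma 5.7 and Corollary 5.9 of \cite{F18} assert that \eqref{eq:assume} is necessary for dissipativity whenever $V_F=V_K$. Example \ref{ex:both} shows that this does not hold in that generality. The proof of that lemma uses that a spectral projection of $V_F$ maps $\cD(\overline V)$ into itself, which is justified when $V$ is essentially selfadjoint. Theorem \ref{thm:main} is not affected.
\end{remark}

\end{document}
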